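# Frobenius 2-Calabi–Yau realizations of universal coefficients beyond finite type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nájera Chávez realized the cluster algebras of types A, D, E with universal coefficients by Frobenius exact categories. We remove the finite-type hypothesis. Over an uncountable field, universal coefficients have a Frobenius 2-Calabi–Yau realization if and only if the coefficient-free cluster algebra has an algebraic Hom-finite 2-Calabi–Yau model. In finite type, including types B, C, F and G, we determine all geometric coefficient systems that have a Frobenius realization. We also lift coefficient specializations to exact functors.

## 1. Introduction

### 1.1. Previous results

Fomin and Zelevinsky constructed universal coefficients in finite type [FZ, §12]. Reading extended the notion to all exchange matrices by allowing infinitely many frozen variables [Re]. Universal coefficients always exist over ℚ. Over ℤ they are known in rank 2 [Re], in affine type [RS], and for certain surfaces (see [Co] and its references).

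Nájera Chávez [NC] constructed Frobenius 2-Calabi–Yau (2-CY) realizations in types A, D, E. They cover universal coefficients and the coefficient systems given by admissible configurations. He expressed the hope that universal coefficients could be categorified beyond finite type.

Exact realizations are also known for particular Lie-theoretic coefficients [GLS, BIRS, JKS, DI]. Pressland [Pr] constructed them for acyclic quivers with polarised principal coefficients, that is, with coefficient rows $\pm e_1,\dots,\pm e_n$. Beyond the acyclic case his construction needs a noetherianity hypothesis. He also showed that principal coefficients have no exact realization.

The Higgs categories of Wu and Keller–Wu [Wu, KW] allow very general finite ice quivers, but they are extriangulated and need not be exact. To my knowledge, the only exact realizations of universal coefficients known so far are in types A, D, E.

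### 1.2. Definitions

Write $[a]_+=\max(a,0)$. Let $B$ be a skew-symmetrizable $n\times n$ integer matrix. An *extension* $\tilde B$ of $B$ is obtained by adding integer *coefficient rows* $\mathbf b_i$, indexed by an arbitrary set $I$.

Mutation attaches a matrix $\tilde B_t=(b^t_{ij})$ to each vertex $t$ of the $n$-regular tree, starting from $\tilde B$ at $t_0$. Throughout, $t'$ denotes the neighbour of $t$ in direction $j$. The exchange relations are

$$x_{j;t}\,x_{j;t'}=\sum_{\pm}\ \prod_{l=1}^n x_{l;t}^{[\pm b^t_{lj}]_+}\prod_{i\in I}u_i^{[\pm b^t_{ij}]_+}.$$

As in [Re], monomials in the $u_i$ may be infinite.

For a row $\mathbf a\in\mathbb Q^n$, let $\mathbf a^t$ be its mutation, and put $\pi(\mathbf a)=([\pm a^t_j]_+)_{t,j,\pm}$. By [Re, Theorem 4.4], $\tilde B$ is *universal over ℤ* if and only if the $\pi(\mathbf b_i)$ form a basis of the ℤ-span of $\pi(\mathbb Z^n)$. The same holds with ℚ in place of ℤ.

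**Definition 1.1.** A *2-CY model* of $B$ over a field $k$ is an algebraic, Hom-finite, Krull–Schmidt, 2-CY triangulated $k$-category $\mathcal C$ with a basic cluster-tilting object. Its iterated mutations $T_t=\bigoplus_{j=1}^nT_{j;t}$ (see [IY]) are required to have no loops, and to have exchange triangles

$$T_{j;t}\to E^+_{j;t}\to T_{j;t'}\to\Sigma T_{j;t},\qquad T_{j;t'}\to E^-_{j;t}\to T_{j;t}\to\Sigma T_{j;t'},$$

where $E^\pm_{j;t}=\bigoplus_l T_{l;t}^{[\pm b^t_{lj}]_+}$.

Put $d_j=\dim_k \operatorname{End}(T_{j;t})/\mathrm{rad}$. This is independent of $t$, because exchange triangles identify the residue algebras of their end terms [Ng]. It equals $1$ if $k$ is algebraically closed.

Models exist in the following cases.

- Over ℂ, for every quiver with a nondegenerate Jacobi-finite potential [Am, KY]. This includes acyclic quivers, surfaces with nonempty boundary [LF], and quivers with a maximal green sequence [BDP].
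- Over $\mathbb C((z))$ or a finite field, for every acyclic skew-symmetrizable matrix. One takes the cluster category of a species [BMRRT, K2, Ng].

Some quivers have no model [FIL].

**Definition 1.2.** A *Frobenius 2-CY realization* of $\tilde B$ is a Frobenius exact $k$-category $\mathcal E$ with objects $P_i$ ($i\in I$) having local endomorphism rings, such that:

- **(F1)** Up to isomorphism, the projective-injective objects are the coproducts $P^{\mathbf m}=\bigoplus_iP_i^{m_i}$, $\mathbf m\in\mathbb N^I$. Every object is the sum of one $P^{\mathbf m}$ and finitely many non-projective objects with local endomorphism rings. The vector $\mathbf m$ is unique, and so are these objects up to isomorphism and order.
- **(F2)** The stable category $\underline{\mathcal E}$ is a 2-CY model of $B$.
- **(F3)** Regard each $T_{l;t}$ as an indecomposable object of $\mathcal E$. The exchange triangles lift to conflations

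$$0\to T_{j;t}\to E^+_{j;t}\oplus\bigoplus_{i}P_i^{[b^t_{ij}]_+}\to T_{j;t'}\to0,$$

$$0\to T_{j;t'}\to E^-_{j;t}\oplus\bigoplus_{i}P_i^{[-b^t_{ij}]_+}\to T_{j;t}\to0 .$$

The preimage of $\operatorname{add}T_t$ in $\mathcal E$ is then a cluster-tilting subcategory. By rigidity and the absence of loops, these conflations give its source and sink maps at $T_{j;t}$. So its ice quiver is the one encoded by $\tilde B_t$.

For finite $I$ this is the notion of [FK, Definition 5.1] and [NC], with the cluster structure taken on the mutation class of $T_{t_0}$. For acyclic cluster categories that class contains all cluster-tilting objects. For infinite $I$, the infinite sums are forced by the exchange relations.

### 1.3. New results

**Theorem A.** *Let $k$ be uncountable. The following are equivalent.*

1. *$B$ has a 2-CY model over $k$.*
2. *Some extension of $B$ has a Frobenius 2-CY realization over $k$.*
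3. *Some extension of $B$ that is universal over ℚ has a Frobenius 2-CY realization over $k$.*

*If these hold and $k$ is algebraically closed, then **every** extension that is universal over ℤ or over ℚ has a realization. Any given model can be taken as the stable category.*

In particular, the integral universal coefficients are realized in all skew-symmetric affine types and for all generalized Kronecker quivers. Theorem A follows from a more general statement.

**Theorem B.** *Let $\mathcal C$ be a 2-CY model of $B$ over an uncountable field. Let $\tilde B$ be an extension with $d_j\mid b_{ij}$ for all $i\in I$ and all $j$; this is automatic over an algebraically closed field. Suppose that each column of the coefficient part of $\tilde B$ contains a positive and a negative entry. Then $\tilde B$ has a Frobenius 2-CY realization with stable category $\mathcal C$.*

This covers polarised principal coefficients for all nondegenerate Jacobi-finite quivers with potential over ℂ. Even the two rows $\pm(1,\dots,1)$ suffice.

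**Theorem C.** *Let $B$ be of any finite Cartan–Killing type. An extension $\tilde B$ has a Frobenius 2-CY realization over some field if and only if*

$$(\ast)\qquad\text{no exchange relation has a monomial equal to }1 .$$

*One may use any finite field, or any algebraically closed field if $B$ is skew-symmetric. In particular, the universal coefficients of [FZ] are realized in all finite types.*

**Theorem D.** *Let $\tilde B$ and $\tilde B'$ be extensions of $B$. Suppose that both satisfy the hypotheses of Theorem B, or that $B$ has finite type and both satisfy $(\ast)$. Let $u_i\mapsto\prod_l (u'_l)^{c_{il}}$ be a coefficient specialization with $c_{il}\in\mathbb N$; that is, each $\pi(\mathbf b'_l)$ is the finite sum $\sum_ic_{il}\pi(\mathbf b_i)$.*

*Let $\mathcal E$ be the realization of $\tilde B$ constructed below. Then there are a realization $\mathcal E'$ of $\tilde B'$ and an exact functor $\mathcal E\to\mathcal E'$ inducing the identity of the common stable category. It sends $P^{\mathbf m}$ to $P'^{\,\mathbf m'}$, where $m'_l=\sum_im_ic_{il}$.*

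In finite and affine type, all specializations from the standard universal coefficients have nonnegative exponents [Re, Theorem 10.12], [RS].

### 1.4. Method and credit

The construction in [NC] uses orbit categories and the Auslander–Reiten quiver. We instead attach projective objects to a family of objects in an arbitrary Hom-finite algebraic triangulated category (Theorem 2.1).

Indexing projectives by objects of the stable category is an idea from [KS, NC]. Our tools are twisted complexes, as in the description of iterated extensions in [K3], and iterated universal extensions, as in [Ka]. Lemmas 3.1 and 3.2 adapt arguments of Dehy and Keller [DK]. Lemma 3.3 is a version, for arbitrary models, of the compatibility of general presentations with mutation [DF, Pl]. We prove all three lemmas.

## 2. Frobenius categories with prescribed projectives

In this section $\mathcal C$ is any essentially small, algebraic, Hom-finite, Krull–Schmidt triangulated $k$-category. We identify it with the compact objects in the derived category $\mathcal D$ of a small dg category $\mathcal A$ [K1]. Dimensions are taken over $k$.

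Fix a finite separable extension $K/k$ of degree $d$. A *$K$-object* is an object $Z\in\mathcal C$ with a $k$-algebra map $K\to\operatorname{End}Z$. The case $K\ne k$ is needed only for types B, C, F, G.

A family $(Z_i)_{i\in I}$ is *detecting* if, for every nonzero $W\in\mathcal D$, some $\mathcal D(Z_i,W)$ is nonzero. Only morphisms of degree zero are allowed here. Shifting all the $Z_i$ by the same amount preserves this property.

**Theorem 2.1.** *Let $(Z_i)_{i\in I}$ be a detecting family of $K$-objects. There are a Frobenius exact category $\mathcal E$, objects $P_i$ satisfying (F1), and a triangle equivalence $\Phi:\underline{\mathcal E}\to\mathcal C$ with the following property. Let $m_i(M)$ be the multiplicity of $P_i$ in $M$. For every conflation $0\to L\to M\to N\to0$,*

$$m_i(M)=m_i(L)+m_i(N)+\frac1d\dim\ker\bigl(\mathcal C(Z_i,\Phi L)\to\mathcal C(Z_i,\Phi M)\bigr).\tag{2.1}$$

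### 2.1. A dg algebra

Represent each $Z_i$ by an h-projective dg $\mathcal A$-module on which $K$ acts by closed maps of degree zero. To do so, note that the separability idempotent of $K\otimes_kK$ defines an idempotent endomorphism of $K\otimes_kZ_i$ in the derived category of $K\otimes_k\mathcal A$. Its image restricts to $Z_i$. Take a cofibrant model of this image.

Let $H_{ji}=\operatorname{Hom}^\bullet_{\mathcal A}(Z_i,Z_j)$. Define a dg algebra $\Gamma=\bigoplus_{i,j\in I}e_j\Gamma e_i$, with orthogonal idempotents $e_i$, as follows:

- $\Gamma^q=0$ for $q<0$, and $\Gamma^0=R:=\bigoplus_iKe_i$;
- $e_j\Gamma^1e_i$ is a $K$-bimodule complement to the coboundaries in $H^1_{ji}$, the degree-one component of $H_{ji}$;
- $e_j\Gamma^qe_i$ is the whole degree-$q$ component of $H_{ji}$ for $q\geq2$.

The complement exists because $K\otimes_kK$ is semisimple. The product is composition. The differential $\partial$ is inherited from the $H_{ji}$ and vanishes on $R$.

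Then $Z=\bigoplus_iZ_i$ is a dg $\Gamma$-$\mathcal A$-bimodule, and

$$H^q(e_j\Gamma e_i)\longrightarrow\mathcal D(Z_i,\Sigma^qZ_j)\quad\text{is bijective for }q\ge1.\tag{2.2}$$

### 2.2. An abelian category

An object of $\mathcal H$ is a pair $M=(V,\delta)$, where $V=\bigoplus_iVe_i$ is a right $R$-module and $\delta:V\to V\otimes_R\Gamma^1$ is $R$-linear. We impose two conditions:

1. The formula $\partial(v\otimes\gamma)=\delta(v)\gamma+v\otimes\partial\gamma$ makes $\widetilde M=V\otimes_R\Gamma$ a dg module.
2. $V=\bigcup_pV_p$, where $V_0=0$ and $V_{p+1}=\delta^{-1}(V_p\otimes_R\Gamma^1)$.

Morphisms are the $R$-linear maps commuting with $\delta$.

Since all $R$-modules are semisimple, $\mathcal H$ is abelian, with kernels and colimits computed on $V$. By induction on $p$, each element of $V_p$ lies in a finite-dimensional subobject. Thus $\mathcal H$ is a locally finite Grothendieck category.

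Its simple objects are $S_i=(e_iR,0)$, with $\operatorname{End}S_i=K$. The $V_p$ give the socle filtration $(M_p)$ of $M$. Let $P_i$ be the injective envelope of $S_i$; its endomorphism ring is local. Directed unions of injectives are injective, and the injectives are exactly the sums of copies of the $P_i$ [Ga].

The complex $\operatorname{Hom}^\bullet_\Gamma(\widetilde M,\widetilde N)$ vanishes in negative degrees, and its first two cohomology groups are

$$H^0=\operatorname{Hom}_{\mathcal H}(M,N),\qquad H^1=\operatorname{Ext}^1_{\mathcal H}(M,N).$$

Indeed, after choosing an $R$-linear splitting, an extension has structure map $\left(\begin{smallmatrix}\delta_N&\xi\\0&\delta_M\end{smallmatrix}\right)$. Condition 1 says that $\xi$ is a cocycle, and changing the splitting changes $\xi$ by a coboundary. Condition 2 is automatic, because $\xi$ maps each finite-dimensional subobject of $M$ into $N'\otimes_R\Gamma^1$ for some finite-dimensional subobject $N'$ of $N$.

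Put $\Phi M=\widetilde M\otimes_\Gamma Z$. Its underlying graded module is $V\otimes_RZ$, and $\Phi S_i=Z_i$. The functor $\Phi$ preserves colimits and sends short exact sequences to graded-split ones. The socle filtration shows that $\Phi M$ is h-projective. Hence the chain map

$$\phi:\operatorname{Hom}^\bullet_\Gamma(\widetilde M,\widetilde N)\to\operatorname{Hom}^\bullet_{\mathcal A}(\Phi M,\Phi N)$$

induces natural maps

$$\phi^0:\operatorname{Hom}(M,N)\to\mathcal D(\Phi M,\Phi N),\qquad \phi^1:\operatorname{Ext}^1(M,N)\to\mathcal D(\Phi M,\Sigma\Phi N).$$

Up to a fixed sign, $\phi^1$ sends an extension to the connecting morphism of its triangle.

Let $\Delta(M,N)$ be the cone of $\phi$. It is exact in each variable. Define

$$\mathcal G=\{N\in\mathcal H: H^0\Delta(S_i,N)=0\text{ for all }i\}.$$

Thus $N\in\mathcal G$ means that $\phi^0$ is surjective and $\phi^1$ is injective for every pair $(S_i,N)$.

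**Lemma 2.2.**

(a) *For every $N\in\mathcal H$, the map $\phi^1$ is surjective for $(S_i,N)$.*

(b) *$\mathcal G$ is closed under quotients and extensions.*

(c) *For $M\in\mathcal H$ and $N\in\mathcal G$, the map $\phi^1$ is bijective and $\phi^0$ is surjective. Every morphism in $\ker\phi^0$ extends to the injective envelope of $M$.*

(d) *$N$ is injective if and only if $N\in\mathcal G$ and $\Phi N=0$ in $\mathcal D$.*

*Proof.* By (2.2), $H^q\Delta(S_i,S_j)=0$ for $q\ge1$. Since $Z_i$ is compact, $H^q\Delta(S_i,-)$ commutes with sums and with unions of increasing sequences. The socle filtration therefore gives

$$H^q\Delta(S_i,N)=0\qquad(q\ge1,\ N\in\mathcal H).$$

This proves (a). It also shows that $H^0\Delta(S_i,-)$ is right exact, which proves (b).

Let $N\in\mathcal G$. We have $\Delta(M,N)=\varprojlim\Delta(M_p,N)$. The transition maps are surjective. Their kernels are products of complexes $\Delta(S_i,N)$, so they have no cohomology in degrees $\geq0$.

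It follows that $H^q\Delta(M_p,N)=0$ for $q\geq0$, and that the transition maps on $H^{-1}$ are surjective. The Milnor sequence gives $H^q\Delta(M,N)=0$ for $q\geq0$. This is the first assertion of (c).

For the second, let $\xi$ be the class of $0\to M\to J\to J/M\to0$, where $J$ is the injective envelope. If $\phi^0(f)=0$, then $\phi^1(f_*\xi)=0$. So $f_*\xi=0$, and $f$ extends to $J$.

If $N$ is injective, (a) gives $\mathcal D(Z_i,\Sigma\Phi N)=0$ for all $i$. Since the family is detecting, $\Phi N=0$. Together with $\operatorname{Ext}^1(S_i,N)=0$, this gives $N\in\mathcal G$. The converse in (d) follows from (c). ∎

**Lemma 2.3.** *Every $X\in\mathcal D$ is isomorphic to $\Phi M$ for some $M\in\mathcal G$.*

*Proof.* Consider the right dg $\Gamma$-module $X^\flat=\bigoplus_i\operatorname{Hom}^\bullet_{\mathcal A}(Z_i,X)$. We construct objects $0=M(0)\subset M(1)\subset\cdots$ of $\mathcal H$, with compatible dg module maps $\epsilon:\widetilde{M(p)}\to X^\flat$.

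Given $M(p)$, consider the $R$-module

$$U=\{(y,x)\in\widetilde{M(p)}{}^{\,1}\oplus(X^\flat)^0:\ \partial y=0,\ \epsilon(y)=\partial x\}.$$

Form $M(p+1)$ by adding $U$ as a direct summand to the underlying $R$-module of $M(p)$. Set $\delta(y,x)=y$ and $\epsilon(y,x)=x$. The equations defining $U$ say that $\partial^2=0$ and that $\epsilon$ is a chain map.

Let $M=\bigcup_pM(p)$. The pairs $(0,x)$ show that $H^0(\epsilon)$ is surjective. Every cocycle $y\in\widetilde M^1$ with $\epsilon(y)=\partial x$ lies in some stage and becomes a coboundary at the next. So $H^1(\epsilon)$ is injective.

Evaluation gives a map $\bar\epsilon:\Phi M\to X$. The $i$-th component of $\epsilon$ factors as

$$\widetilde Me_i\xrightarrow{\ \phi\ }\operatorname{Hom}^\bullet_{\mathcal A}(Z_i,\Phi M)\xrightarrow{\ \bar\epsilon_*\ }\operatorname{Hom}^\bullet_{\mathcal A}(Z_i,X).$$

Thus $H^0(\bar\epsilon_*)$ is surjective. By Lemma 2.2(a), $H^1(\bar\epsilon_*)$ is injective. Therefore $\mathcal D(Z_i,\operatorname{cone}\bar\epsilon)=0$ for all $i$, and $\bar\epsilon$ is invertible in $\mathcal D$.

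The factorization now shows that $\phi^0$ is surjective and $\phi^1$ is injective for $(S_i,M)$. Hence $M\in\mathcal G$. ∎

Call $N\in\mathcal G$ *reduced* if $\phi^0$ is bijective for all pairs $(S_i,N)$. Finite sums of reduced objects are reduced.

**Lemma 2.4.** *Every object of $\mathcal G$ is the sum of a reduced object and an injective object. A morphism $f:M\to N$ between reduced objects is invertible if $\Phi f$ is invertible in $\mathcal D$.*

*Proof.* By Zorn's lemma, an object of $\mathcal G$ has a maximal injective subobject. A complement $N_0$ lies in $\mathcal G$ and has no nonzero injective subobject. A nonzero map $S_i\to N_0$ killed by $\phi^0$ would extend to $P_i$ by Lemma 2.2(c). The extension would be a monomorphism, which is impossible. So $N_0$ is reduced.

If $\Phi f$ is invertible, then $\operatorname{Hom}(S_i,f)$ and $\operatorname{Ext}^1(S_i,f)$ are bijective for all $i$. Hence $\ker f$ has zero socle and vanishes. The long exact sequence then shows that $\operatorname{coker}f$ has zero socle too. ∎

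### 2.3. Proof of Theorem 2.1

Define

$$\mathcal E=\{N\in\mathcal G:\ \Phi N\in\mathcal C,\ \dim\operatorname{Hom}(S_i,N)<\infty\text{ for all }i\}.$$

This subcategory of $\mathcal H$ is closed under extensions and summands, so it is an exact category. It contains every reduced $N$ with $\Phi N\in\mathcal C$.

*The Frobenius property.* The injectives of $\mathcal H$ lying in $\mathcal E$ are exactly the $P^{\mathbf m}$. By Lemma 2.2(c),(d), they are also projective in $\mathcal E$.

Let $N\in\mathcal E$, and let $J$ be its injective envelope. Then $J\in\mathcal E$. Also $J/N\in\mathcal G$ and $\Phi(J/N)\cong\Sigma\Phi N$. Moreover

$$\operatorname{Hom}(S_i,J/N)\cong\operatorname{Ext}^1(S_i,N)\cong\mathcal C(Z_i,\Sigma\Phi N)$$

is finite-dimensional. So $J/N\in\mathcal E$, and there are enough injectives.

Next choose a reduced $L$ with an isomorphism $\Phi N\to\Sigma\Phi L$. This isomorphism corresponds to a conflation $0\to L\to M\to N\to0$ with $\Phi M=0$. By Lemma 2.2(d), $M$ is some $P^{\mathbf m}$. So there are enough projectives. Hence $\mathcal E$ is Frobenius, and its projective-injectives are the $P^{\mathbf m}$.

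*The stable category.* The functor $\Phi$ sends conflations to graded-split sequences and projective-injectives to contractible modules. It therefore induces a triangle functor $\underline{\mathcal E}\to\mathcal C$. This functor is fully faithful by Lemma 2.2, and dense by Lemmas 2.3 and 2.4.

*Decompositions.* By Lemmas 2.2–2.4, each $X\in\mathcal C$ has a reduced lift, unique up to isomorphism. The endomorphism ring of the lift surjects onto $\operatorname{End}X$ by a map that reflects units. So it is local when $X$ is indecomposable.

This gives the decomposition in (F1) and the uniqueness of its non-projective summands. The multiplicities of the $P_i$ are determined by

$$d\cdot m_i(N)=s(N)-z(N),\qquad s(N)=\dim\operatorname{Hom}(S_i,N),\quad z(N)=\dim\mathcal C(Z_i,\Phi N).$$

*The formula.* Consider a conflation $0\to L\to M\to N\to0$. By Lemma 2.2(c), the connecting maps

$$\operatorname{Hom}(S_i,N)\to\operatorname{Ext}^1(S_i,L),\qquad\mathcal C(Z_i,\Phi N)\to\mathcal C(Z_i,\Sigma\Phi L)$$

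have the same rank $\rho$. Let $\kappa$ be the dimension of the kernel in (2.1). The long exact sequences give

$$s(M)=s(L)+s(N)-\rho,\qquad z(M)=z(L)+z(N)-\rho-\kappa .$$

Subtracting gives (2.1). ∎

## 3. Coefficient rows as objects

From now on $\mathcal C$ is a 2-CY model of $B$. When $t$ is fixed we omit it and write $T_j^*=T_{j;t'}$.

Since there are no loops, $T_j\to E_j^+$ and $E_j^-\to T_j$ are the source and sink maps in $\operatorname{add}T$. Counting irreducible maps $T_l\to T_j$ in two ways gives

$$d_l[-b_{lj}]_+=d_j[b_{jl}]_+.\tag{3.1}$$

Every $Y\in\mathcal C$ has a *presentation*

$$T^-\xrightarrow{\ f\ }T^+\to Y\to\Sigma T^-,\qquad T^\pm\in\operatorname{add}T$$

(see [KR]). Splitting off isomorphisms makes it *minimal*, meaning that $f$ is radical. Let $p_j^\pm(Y)$ be the multiplicity of $T_j$ in $T^\pm$ for a minimal presentation. The *index* of $Y$ at $t$ has entries $g_j=p_j^+-p_j^-$. It can be computed from any presentation.

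In a minimal presentation, $T^+\to Y$ is a minimal right $\operatorname{add}T$-approximation, and $Y\to\Sigma T^-$ is a minimal left $\operatorname{add}\Sigma T$-approximation. The multiplicities are therefore given by the tops of the modules $\mathcal C(T,Y)$ and $\mathcal C(Y,\Sigma T)$:

$$\begin{aligned}d_jp_j^+(Y)&=\dim\operatorname{coker}\bigl(\mathcal C(E_j^+,Y)\to\mathcal C(T_j,Y)\bigr),\\ d_jp_j^-(Y)&=\dim\operatorname{coker}\bigl(\mathcal C(Y,\Sigma E_j^-)\to\mathcal C(Y,\Sigma T_j)\bigr).\end{aligned}\tag{3.2}$$

Call $Y$ *coherent at $t$* if $\min(p_j^+,p_j^-)=0$ for all $j$. Say that $Y$ *represents* a row $\mathbf a$ if

$$d_j\,p^\pm_{j;t}(Y)=[\pm a_j^t]_+\qquad\text{for all }j,t.$$

**Lemma 3.1.** *If $Y$ is coherent at $t$, the row $(d_lg_l)_l$ changes from $t$ to each neighbour $t'$ by the mutation rule for coefficient rows. Hence an object that is coherent at every $t$ represents its row $(d_lg_l)_l$ at $t_0$.*

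*Proof.* Suppose first that $p_j^-=0$. Write $T^+=T_j^p\oplus U$ with $p=p_j^+$. Consider the composite $(E_j^-)^p\oplus U\to T^+\to Y$. By the octahedral axiom, its fibre is an extension of $T^-$ by $(T_j^*)^p$. This splits because $T_{t'}$ is rigid. So at $t'$ there is a presentation

$$(T_j^*)^p\oplus T^-\to(E_j^-)^p\oplus U\to Y.$$

Suppose instead that $p_j^+=0$. Write $T^-=T_j^p\oplus U$ with $p=p_j^-$. The cone of $\Sigma^{-1}Y\to T^-\to(E_j^+)^p\oplus U$ splits in the same way. This gives a presentation

$$(E_j^+)^p\oplus U\to T^+\oplus(T_j^*)^p\to Y.$$

In both cases the new index has $g'_j=-g_j$ and, for $l\ne j$,

$$g'_l=g_l+[g_j]_+[-b_{lj}]_+-[-g_j]_+[b_{lj}]_+ .$$

Put $a_l=d_lg_l$. By (3.1), this becomes $a'_l=a_l+[a_j]_+[b_{jl}]_+-[-a_j]_+[-b_{jl}]_+$, which is the mutation rule. ∎

**Lemma 3.2.** *A rigid object is coherent at every $t$.*

*Proof.* Take a minimal presentation. If $\mathcal C(Y,\Sigma Y)=0$, every map $T^-\to Y$ factors through $f$. If $p_j^->0$, every map $T_j\to Y$ therefore factors through a radical map in $\operatorname{add}T$. By (3.2), $p_j^+=0$. ∎

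**Lemma 3.3.** *If $k$ is uncountable, every row in $\bigoplus_jd_j\mathbb Z$ is represented by an object.*

*Proof.* Let $\mathcal X$ be the countable set of all objects $T_{j;t}$, and put $e(X,Y)=\dim\mathcal C(X,\Sigma Y)$. Call $Y$ *generic at $t$* if, for every $X\in\mathcal X$, it minimizes $e(X,-)$ among all objects with the same index at $t$.

For $f:U^-\to U^+$ in $\operatorname{add}T$, with cone $Y_f$, we have

$$e(X,Y_f)=\dim\operatorname{coker}\mathcal C(X,\Sigma f)+\dim\ker\mathcal C(X,\Sigma^2f).$$

This is upper semicontinuous in $f$ for the Zariski topology on the vector space $\mathcal C(U^-,U^+)$. Since $k$ is uncountable, any countable family of nonempty open subsets of this space has nonempty intersection.

*Step 1: at each $t$, every index $g$ is attained by a generic object.* Put $G^\pm=\bigoplus_jT_j^{[\pm g_j]_+}$. The objects of index $g$ are the cones of maps $G^-\oplus U\to G^+\oplus U$ with $U\in\operatorname{add}T$.

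Fix $X$. The minimum of $e(X,-)$ is attained on a nonempty open set of such maps, for some $U$. That set meets the open set where the component $U\to U$ is invertible. There $U$ splits off. So the minimum is also attained on a nonempty open subset of $\mathcal C(G^-,G^+)$. Intersect these subsets over all $X\in\mathcal X$.

*Step 2: an object generic at $t$ is coherent at $t$.* Let $\alpha:T_j\to E_j^+$ be the source map. The exchange triangle and (3.2) give

$$e(T_j^*,Y_f)=d_jp_j^+(Y_f)+\lambda(f),\qquad \lambda(f)=\dim\ker\mathcal C(\alpha,\Sigma Y_f).$$

For $X\in\operatorname{add}T$, rigidity identifies $\mathcal C(X,\Sigma Y_f)$ with $\ker\mathcal C(X,\Sigma^2f)$. Hence

$$\lambda(f)=\dim\{x\in\mathcal C(E_j^+,\Sigma^2U^-):\ (\Sigma^2f)x=0,\ x\alpha=0\}.$$

So $\lambda$ is upper semicontinuous.

Now let $f$ be a minimal presentation of $Y$, and suppose that $T_j$ occurs in both $U^-$ and $U^+$. There is an $f'\in\mathcal C(U^-,U^+)$ with $\lambda(f')\le\lambda(f)$ and with an invertible component $T_j\to T_j$. Then $p_j^+(Y_{f'})<p_j^+(Y)$, so $e(T_j^*,Y_{f'})<e(T_j^*,Y)$. Thus $Y$ is not generic.

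*Step 3: an object $Y$ generic at $t$ is generic at each neighbour $t'$.* Choose $Y'$ generic at $t'$, with the same index at $t'$ as $Y$. By Step 2, $Y$ is coherent at $t$ and $Y'$ is coherent at $t'$. Mutation is an involution, so Lemma 3.1 shows that $Y$ and $Y'$ also have the same index at $t$. Therefore $e(X,Y)\le e(X,Y')$ for all $X\in\mathcal X$, and $Y$ is generic at $t'$.

An object generic at $t_0$ is thus coherent at every $t$. Apply Lemma 3.1. ∎

**Lemma 3.4.** *Let $(Y_i)$ be a family in $\mathcal C$, and fix $t$. Suppose that for each $j$ some $p_j^+(Y_i)$ is positive and some $p_j^-(Y_{i'})$ is positive. Then $(Y_i)$ is detecting.*

*Proof.* Let $W\in\mathcal D$ satisfy $\mathcal D(Y_i,\Sigma W)=0$ for all $i$. Let $f_i:T_i^-\to T_i^+$ be a minimal presentation of $Y_i$. Then $\mathcal D(f_i,W)$ is surjective and $\mathcal D(f_i,\Sigma W)$ is injective. Let $\mathfrak r$ be the radical of $\operatorname{End}T$; it is nilpotent.

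Each $T_j$ is a summand of some $T_i^-$. Surjectivity therefore gives $\mathcal D(T,W)=\mathcal D(T,W)\mathfrak r$. So $\mathcal D(T,W)=0$.

If $\mathcal D(T,\Sigma W)\ne0$, some nonzero $w:T_j\to\Sigma W$ is killed by $\mathfrak r$. Choose $i$ such that $T_j$ is a summand of $T_i^+$, and extend $w$ by zero. Then $wf_i=0$, contradicting injectivity.

Thus $\mathcal D(-,\Sigma W)$ vanishes on $T$ and on $\Sigma T$. By the existence of presentations, it vanishes on $\mathcal C$. Hence $W=0$. ∎

**Proposition 3.5.** *Let $(Y_i)_{i\in I}$ be a detecting family of $K$-objects such that $Y_i$ represents $d\,\mathbf b_i$. Then $\tilde B$ has a Frobenius 2-CY realization with stable category $\mathcal C$.*

*Proof.* Apply Theorem 2.1 to $Z_i=\Sigma^{-2}Y_i$. Conditions (F1) and (F2) hold. Lift the two exchange triangles to conflations with reduced end terms. Their middle terms have the form $E_j^\pm\oplus P^{\mathbf m^\pm}$.

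By (2.1), $d\,m_i^+$ is the dimension of the kernel of $\mathcal C(Z_i,T_j)\to\mathcal C(Z_i,E_j^+)$. By the 2-CY property, this map is dual to $\mathcal C(E_j^+,Y_i)\to\mathcal C(T_j,Y_i)$. So (3.2) gives

$$d\,m_i^+=d_jp_j^+(Y_i)=d\,[b_{ij}]_+ .$$

Likewise, $d\,m_i^-$ is the dimension of the kernel of $\mathcal C(Z_i,T_j^*)\to\mathcal C(Z_i,E_j^-)$. By the long exact sequence, this kernel is

$$\operatorname{coker}\bigl(\mathcal C(Z_i,\Sigma^{-1}E_j^-)\to\mathcal C(Z_i,\Sigma^{-1}T_j)\bigr)\cong\operatorname{coker}\bigl(\mathcal C(Y_i,\Sigma E_j^-)\to\mathcal C(Y_i,\Sigma T_j)\bigr).$$

So $d\,m_i^-=d_jp_j^-(Y_i)=d\,[-b_{ij}]_+$. This holds at every $t$ and proves (F3). ∎

## 4. Proofs of Theorems A and B

*Proof of Theorem B.* Take $K=k$. By Lemma 3.3, each $\mathbf b_i$ is represented by an object $Y_i$. By Lemma 3.4, any such family is detecting. Apply Proposition 3.5. ∎

**Lemma 4.1.** *If $\tilde B$ is universal over ℤ or ℚ, each column of the coefficient part of each $\tilde B_t$ contains both signs.*

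*Proof.* Fix $t$, $j$ and a sign. The map $\mathbf a\mapsto\mathbf a^t$ is a bijection of $\mathbb Z^n$, so some $\mathbf a$ has $[\pm a_j^t]_+=1$. Since $\pi(\mathbf a)$ is a linear combination of the $\pi(\mathbf b_i)$, some $[\pm b_{ij}^t]_+$ is nonzero. ∎

*Proof of Theorem A.* The implications (3)⇒(2)⇒(1) are immediate.

Assume (1), and put $\Lambda=\bigoplus_jd_j\mathbb Z$. We have $\pi(c\mathbf a)=c\,\pi(\mathbf a)$ for $c>0$. So $\pi(\Lambda)$ and $\pi(\mathbb Q^n)$ have the same ℚ-span. Choose rows $\mathbf b_i\in\Lambda$ whose images form a basis of this span. The resulting extension is universal over ℚ. It has a realization by Lemma 4.1 and Theorem B.

If $k$ is algebraically closed, then $\Lambda=\mathbb Z^n$. Lemma 4.1 and Theorem B then apply to every universal extension. ∎

**Example.** Consider the Kronecker quiver. Let $X_m$ ($m\in\mathbb Z$) be the indecomposable rigid objects, numbered so that $\Sigma X_m=X_{m-2}$ and the $X_m\oplus X_{m+1}$ are cluster-tilting. Let $X_\infty$ be one simple regular module. These objects represent the universal rows over ℤ. By (3.2), the exchange conflations are

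$$0\to X_m\to X_{m+1}^2\oplus P_m\to X_{m+2}\to0,$$

$$0\to X_{m+2}\to P_\infty\oplus\bigoplus_{s\in\mathbb Z\setminus\{m\}}P_s^{\,|s-m|-1}\to X_m\to0.$$

## 5. Finite type: proof of Theorem C

Condition $(\ast)$ is necessary, because a conflation with nonzero end terms has nonzero middle term. Universal coefficients satisfy $(\ast)$ by Lemma 4.1. It remains to prove that $(\ast)$ is sufficient.

After moving $t_0$, we may assume that $B$ is an orientation of a valued Dynkin graph. Let $H$ be a corresponding species over a finite field $k$. In the skew-symmetric case we may instead take the path algebra over an algebraically closed field $k$.

The cluster category $\mathcal C$ of $H$, with $T_{t_0}=H$, is a model of $B$ [BMRRT, K2, Ng]. We use the following facts from [BMRRT].

- There are finitely many indecomposables. Each is a shift of an indecomposable projective module, so its endomorphism ring is a field.
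- Every rigid object lies in some $\operatorname{add}T_t$ [§3].
- Two indecomposables $X,X^*$ form an exchange pair if $\operatorname{Ext}^1(X,X^*)$ and $\operatorname{Ext}^1(X^*,X)$ are one-dimensional over $\operatorname{End}X$ and $\operatorname{End}X^*$ respectively [Theorem 7.5].
- A complex of projectives in degrees $-1,0$ that is rigid in $D^b(H)$ is rigid in $\mathcal C$ [Proposition 1.7].

Let $K/k$ have degree $d=\operatorname{lcm}(d_1,\dots,d_n)$.

*Step 1: every index $g$ at $t_0$ is attained by a rigid object.* Among complexes of projectives in degrees $-1,0$ with class $g$, choose $Y$ with $\dim\operatorname{End}_{D^b(H)}Y$ minimal. Suppose that $Y$ is not rigid.

The indecomposables of $D^b(H)$ are rigid. So there are a decomposition $Y=Y'\oplus Y''$ and a nonsplit triangle $Y''\to E\to Y'\to\Sigma Y''$. The object $E$ is again such a complex, of class $g$. The projection $Y\to Y'$ does not lift to $E$. Hence

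$$\dim\operatorname{Hom}(E,E)\le\dim\operatorname{Hom}(Y,E)<\dim\operatorname{Hom}(Y,Y),$$

a contradiction.

*Step 2: each $d\,\mathbf b_i$ is represented by a $K$-object.* Choose a rigid $Y_i$ of index $((d/d_j)b_{ij})_j$. By Lemmas 3.1 and 3.2, it represents $d\,\mathbf b_i$. Choose $t$ with $Y_i\in\operatorname{add}T_t$. Then

$$Y_i\cong\bigoplus_j\bigl(T_{j;t}^{\,d/d_j}\bigr)^{b_{ij}^t}.$$

The field $\operatorname{End}T_{j;t}$ has degree $d_j$ over $k$, and $K$ is an extension of it of degree $d/d_j$. So $K$ acts on $T_{j;t}^{d/d_j}$, and hence on $Y_i$.

*Step 3: under $(\ast)$, any family $(Y_i)$ representing the rows $d\,\mathbf b_i$ is detecting.* Let $X$ be indecomposable. Since $\operatorname{Ext}^1(\Sigma X,X)\cong\operatorname{End}X$, the objects $X$ and $\Sigma X$ form an exchange pair. Write $X=T_{j;t}$ and $\Sigma X=T_{j;t'}$.

The connecting map $T_{j;t'}\to\Sigma T_{j;t}$ is nonzero, hence invertible. So $E_{j;t}^+=0$. By $(\ast)$, $b_{ij}^t>0$ for some $i\in I$. By (3.2), there is a nonzero map $X\to Y_i$. Thus every indecomposable maps nontrivially to some $Y_i$.

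Now let $0\ne W\in\mathcal D$. The radical of $\mathcal C$ is nilpotent, since there are finitely many indecomposables. So there is a nonzero $w:X\to W$, with $X\in\mathcal C$ indecomposable, whose composite with every radical map into $X$ vanishes.

Choose a nonzero $\alpha:X\to Y_i$, and complete it to a triangle $X'\xrightarrow{\beta}X\xrightarrow{\alpha}Y_i\to\Sigma X'$. The map $\beta$ is not a split epimorphism, so it is radical and $w\beta=0$. Therefore $w$ factors through $\alpha$, and $\mathcal D(Y_i,W)\ne0$.

Proposition 3.5 completes the proof. ∎

## 6. Specializations: proof of Theorem D

Let $\mathcal E$ be built from $(Y_i)$, and put $Y'_l=\bigoplus_iY_i^{c_{il}}$. The numbers $p^\pm_{j;t}$ are additive, so $Y'_l$ represents $d\,\mathbf b'_l$. The family $(Y'_l)$ is detecting, by Lemma 3.4 or by Step 3 of §5.

Perform the construction of §2 with the dg modules $Z'_l=\bigoplus_iZ_i^{c_{il}}$. For the degree-one part of $\Gamma'$, choose the matrices with entries in $\Gamma^1$. We obtain $\mathcal H'$, $\Phi'$ and a realization $\mathcal E'$ of $\tilde B'$.

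For $(V',\delta')\in\mathcal H'$, put $Ve_i=\bigoplus_l(V'e_l)^{c_{il}}$, and define $\delta$ by reading the matrices in $\delta'$ entry by entry. This gives an exact, coproduct-preserving functor $\Theta:\mathcal H'\to\mathcal H$ with

$$\Phi\Theta=\Phi',\qquad\Theta S'_l=\bigoplus_iS_i^{c_{il}}.$$

Both categories are Grothendieck, so $\Theta$ has a right adjoint $\Psi$. We show that $\Psi$ restricts to the required functor.

*Projectives.* Since $\Theta$ is exact, $\Psi$ preserves injectives. By adjunction, $\dim\operatorname{Hom}(S'_l,\Psi P^{\mathbf m})=d\sum_im_ic_{il}$. Hence $\Psi P^{\mathbf m}\cong P'^{\,\mathbf m'}$.

*Reduced objects.* Let $N\in\mathcal E$ be reduced. Choose a reduced $N'\in\mathcal E'$ with $\Phi'N'\cong\Phi N$. By Lemma 2.2(c), this isomorphism lifts to a map $\Theta N'\to N$. The induced map

$$\operatorname{Ext}^1(M',N')\to\operatorname{Ext}^1(\Theta M',N)\tag{6.1}$$

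is bijective for all $M'\in\mathcal H'$, since both sides are $\mathcal D(\Phi'M',\Sigma\Phi N)$.

The map $\operatorname{Hom}(M',N')\to\operatorname{Hom}(\Theta M',N)$ is bijective for simple $M'$, because $N$ and $N'$ are reduced. By the five lemma, it is bijective for all $M'$ of finite length. Such objects generate $\mathcal H'$, so $N'\cong\Psi N$.

Thus $\Psi\mathcal E\subset\mathcal E'$, and the counit induces an isomorphism $\Phi'\Psi\cong\Phi$ on $\mathcal E$. In particular, (6.1) is bijective for every $N\in\mathcal E$, with $N'=\Psi N$.

*Exactness.* Let $0\to L\to M\to N\to0$ be a conflation. Pull it back along the counit $\Theta\Psi N\to N$. By (6.1) for $L$, the resulting class comes from an extension $0\to\Psi L\to M'\to\Psi N\to0$.

This gives a map $\Theta M'\to M$ over the counit. Its adjoint $M'\to\Psi M$ lifts the epimorphism $M'\to\Psi N$. So $\Psi M\to\Psi N$ is surjective. Since $\Psi$ is left exact, it is exact on $\mathcal E$. ∎

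## 7. Scope

As in [NC], the categories $\mathcal E$ need not be Hom-finite, although their stable categories are. For non-skew-symmetric matrices of infinite type, we realize universal coefficients over ℚ only. We do not decide whether universal coefficients over ℤ always exist. Theorem A realizes them whenever they exist and $B$ has a model over ℂ.
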